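# A short proof of the Turán theorem for long cycles in pseudo-random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivelevich, Kronenberg and Mond showed that the classical edge thresholds for a cycle of prescribed length, from logarithmic to almost spanning, transfer to sparse upper-uniform graphs. We give a short elementary proof of their theorem in full. It needs neither the sparse regularity lemma nor a tree-embedding theorem, and one embedding argument handles all lengths and both parities. We quote only the two classical theorems being transferred, those of Woodall and of Erdős and Gallai.

## 1. Introduction

Let $P_t$ and $C_t$ be the path and the cycle with $t$ edges. Logarithms are natural. An $n$-vertex graph is *$(p,\eta)$-upper-uniform* if there are at most $(1+\eta)p|X||Y|$ edges between any two disjoint vertex sets $X,Y$ of size at least $\eta n$. Following [8], define $g^\gamma(t,n)$ by

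$$
g^\gamma(t,n)\binom n2=
\begin{cases}
\binom{t-1}{2}+\binom{n-t+2}{2}+1 & \text{if } t\ge (n+3)/2,\\
\lfloor n^2/4\rfloor+1 & \text{if } t<(n+3)/2 \text{ and } t \text{ is odd},\\
\lfloor n(t-1)/2\rfloor+1 & \text{if } \gamma n\le t<(n+3)/2 \text{ and } t \text{ is even},\\
0 & \text{if } t<\gamma n \text{ and } t \text{ is even}.
\end{cases}
$$

**Theorem 1.** *Let $0<\beta<1/4$ and $c>0$, and put $\gamma=\beta/4$. There are $\eta,n_0>0$ such that the following holds for all $n\ge n_0$ and $0<p\le1$. Let $G$ be a $(p,\eta)$-upper-uniform graph on $n$ vertices with $e(G)\ge(1-\beta/2)p\binom n2$, and let $c\log n\le t\le n$. Then every subgraph $G'\subseteq G$ with*

$$e(G')\ge\big(g^\gamma(t,n)+\beta\big)\,e(G)$$

*contains $C_t$.*

The main theorem of Krivelevich, Kronenberg and Mond [8, Theorem 1.4] is the case $c=C_1/\log(1/\beta)$ and $t\le(1-C_2\beta)n$, where $C_1,C_2$ are absolute constants. Our contribution is the proof; the slightly wider range is incidental.

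The thresholds come from two classical theorems, which are also quoted in [8].

* **Woodall [12].** Let $3\le t\le n$. If $t\ge(n+3)/2$, every $n$-vertex graph with more than $\binom{t-1}2+\binom{n-t+2}2$ edges contains $C_t$. If $t<(n+3)/2$, every $n$-vertex graph with more than $\lfloor n^2/4\rfloor$ edges contains $C_t$.
* **Erdős–Gallai [4].** Every $n$-vertex graph with more than $n(t-1)/2$ edges contains $P_t$.

### Previous work

Dellamonica, Kohayakawa, Marciniszyn and Steger [3] treated cycles of *at least* a given linear length in subgraphs of $G(n,p)$.

For exact lengths, the proof in [8] applies the sparse regularity lemma of Kohayakawa and Rödl [7] and then a Key Lemma. To prove that lemma, the authors extract expanders from regular pairs. They embed two kinds of double-ended trees in these pairs, using the Friedman–Pippenger theorem [6] and depth-first search. They then link the trees in several ways, depending on the size and parity of $t$.

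Araújo, Pavez-Signé and Sanhueza-Matamala [1] extended this embedding to connected matchings, again through a tree-embedding theorem. Christoph, Müyesser and Wigderson [2] recently proved a robust Erdős–Gallai theorem for arbitrary host graphs, which does not prescribe the cycle length. I know of no proof of Theorem 1 simpler than that of [8].

### What is new

We deduce Theorem 1 from a statement about arbitrary graphs, in which $p$ does not appear.

Let $H$ be a graph on a vertex set $V$. For $X,Y\subseteq V$, not necessarily disjoint, let $e(X,Y)$ be the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(H)$. The *hull* of a partition $\mathcal P$ of $V$ is the union of the sets $A\times B$ over all $A,B\in\mathcal P$ with $e(A,B)>0$. We allow $A=B$. Let $w(\mathcal P)$ be the number of ordered pairs in the hull.

**Theorem 2 (dense model).** *For all $c,\delta\in(0,1]$ there are $K,n_0$ such that the following holds. For every graph $H$ on a set $V$ of $n\ge n_0$ vertices, there are a partition $\mathcal P$ of $V$ into at most $K$ parts and a graph $F$ on $V$ such that:*

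*(a) the edges of $F$ lie in the hull of $\mathcal P$, and $2e(F)\ge w(\mathcal P)-\delta n^2$;*

*(b) for every $t\ge c\log n$, if $F$ contains $C_t$, or if $t$ is even and $F$ contains $P_t$, then $H$ contains $C_t$.*

There are three simplifications.

1. **We use only the presence or absence of edges.** In place of sparse regularity, we repeatedly cut large empty rectangles out of the hull. This takes one paragraph (Lemma 3) and needs no densities, energy function or equal part sizes.
2. **One induction replaces the tree embeddings.** We grow a forest by one level and then keep a single block of consecutive leaves (Lemma 4). This follows an arbitrary walk through the parts, whether short or almost spanning. It needs no expansion of small sets.
3. **Nothing is rescaled.** The classical theorems are applied to $F$ with the same $n$ and $t$.

Some ideas are borrowed. Lemma 3 follows the refinement scheme of Szemerédi's regularity lemma [11] with a simpler potential. As in [8], the constants are of tower type. Obtaining an exact length by joining the leaf sets of two trees appears in [10] and [8]. Expanding a set and then discarding a fraction of the starting vertices is a familiar device in connecting lemmas; see, for example, [5]. Here, pruning by consecutive blocks controls all levels of the forest at once. The doubling of edges in Section 4 is in the spirit of Łuczak's connected matchings [9].

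## 2. A partition

In Sections 2 and 3, fix a graph $H$ on a set $V$ of $n$ vertices, a real $0<\varepsilon<1$ and an integer $r\ge3$. For nonempty $A\subseteq V$ put

$$s(A)=\lceil\varepsilon|A|\rceil .$$

A *hole* in a pair $(A,B)$ is a pair of sets $X\subseteq A$, $Y\subseteq B$ with $|X|\ge s(A)$, $|Y|\ge s(B)$ and $e(X,Y)=0$. The pair $(A,B)$ is *joined* if it has no hole. It is *mixed* if it has a hole and $e(A,B)>0$. Thus the hull of a partition is the union of $A\times B$ over its joined and mixed pairs.

**Lemma 3.** *There is a partition of $V$ into at most $K$ parts, where $K$ depends only on $\varepsilon$, such that*

$$\sum_{(A,B)\text{ mixed}}|A||B|\le\varepsilon n^2 .$$

*The sum is over ordered pairs of parts.*

*Proof.* Start with the partition $\{V\}$. While the inequality fails, choose a hole $(X,Y)$ in each mixed pair, and refine the partition by all the chosen sets $X$ and $Y$. This turns $k$ parts into at most $k4^k$ parts. The new hull is contained in the old one and misses every chosen rectangle $X\times Y$. These rectangles are disjoint, lie in the old hull, and have total size greater than $\varepsilon^2\cdot\varepsilon n^2$. So $w$ drops by more than $\varepsilon^3n^2$ in each round, and there are at most $\varepsilon^{-3}$ rounds. ∎

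## 3. From walks to cycles

Fix a partition of $V$. A *walk* of length $\ell$ is a sequence of parts $A_0,\dots,A_\ell$ in which every two consecutive terms form a joined pair. Parts may repeat, even consecutively.

A set $U\subseteq V$ *has room* for this walk if every part $A$ occurring in the walk satisfies

$$|U\cap A|\ge\big|\{1\le j\le\ell: A_j=A\}\big|+3r\,s(A).$$

Given the walk and $U$, call $x\in A_0\setminus U$ *good* if at least $s(A_\ell)$ vertices of $A_\ell$ can be reached from $x$ by paths of length exactly $\ell$ in $H[U\cup\{x\}]$.

**Lemma 4.** *If $U$ has room for the walk $A_0,\dots,A_\ell$ and $r^\ell\ge2n$, then fewer than $s(A_0)$ vertices of $A_0\setminus U$ fail to be good.*

*Proof.* Write $s_j=s(A_j)$. It suffices to find a good vertex in any given set $S\subseteq A_0\setminus U$ of size $s_0$.

For $i=0,\dots,\ell$ we construct a rooted forest $T\subseteq H$ whose levels are nonempty sets $L_0\subseteq S$ (the roots) and $L_j\subseteq U\cap A_j$ for $1\le j\le i$, such that

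$$
|L_i|=s_i\qquad\text{and}\qquad \Phi(T):=\sum_{j=0}^{i}r^{\,i-j}\,\frac{|L_j|-1}{s_j}<2. \tag{1}
$$

For $i=0$ take $L_0=S$. Suppose that $T$ has been constructed for some $i<\ell$, and put $A=A_{i+1}$ and $s=s_{i+1}$.

*Grow.* Let $J=\{1\le j\le i:A_j=A\}$. By (1), we have $\sum_{j\in J}(|L_j|-1)<2s$. So $T$ uses fewer than $|J|+2s$ vertices of $U\cap A$. Since $(A_i,A)$ is joined and $|L_i|=s_i$, fewer than $s$ vertices of $A$ have no neighbour in $L_i$. As $U$ has room, at least $(3r-3)s\ge2rs$ vertices of $U\cap A$ lie outside $T$ and have a neighbour in $L_i$. Attach $2rs$ of them to $L_i$ as new leaves, each by one edge.

*Prune.* List the new leaves in lexicographic order of their paths from the roots. Then the new leaves descending from any one vertex are consecutive. Cut the list into $2r$ consecutive blocks of size $s$. Let $T_b$ be the forest formed by block $b$ and all its ancestors, and denote its levels by $L_0^b,\dots,L_{i+1}^b$.

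Fix $j\le i$. As we read along the list, the ancestor in $L_j$ changes at most $|L_j|-1$ times. Exactly $|L_j^b|-1$ of these changes occur inside block $b$. Hence

$$\sum_{b=1}^{2r}\big(|L_j^b|-1\big)\le|L_j|-1 .$$

Passing from $i$ to $i+1$ multiplies the weight of each old level by $r$. Therefore

$$\frac1{2r}\sum_{b=1}^{2r}\Phi(T_b)\le\frac{r\,\Phi(T)}{2r}+\frac{s-1}{s}<2 .$$

So some $T_b$ satisfies (1) for $i+1$, which completes the induction.

At $i=\ell$, (1) gives $r^\ell(|L_0|-1)<2s_0\le2n\le r^\ell$. Thus the forest has a single root. Since $|L_\ell|=s_\ell$, this root is good. ∎

**Lemma 5.** *Let $A_0,A_1,\dots,A_t=A_0$ be a closed walk with $r^{t/2-1}\ge2n$. Suppose that each part $A$ in the walk occurs at most $|A|-7r\,s(A)$ times among $A_1,\dots,A_t$. Then $H$ contains $C_t$.*

*Proof.* Put $a=\lfloor t/2\rfloor$ and consider the two walks

$$A_0,A_1,\dots,A_a\qquad\text{and}\qquad A_t,A_{t-1},\dots,A_{a+1}.$$

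Both start at $A_0$ and have length at least $t/2-1$. Since $3r+3r+2\le7r$, we can choose pairwise disjoint sets $U_1,U_2,S$ such that $U_1$ has room for the first walk, $U_2$ has room for the second, and $S\subseteq A_0$ has size $2s(A_0)$.

By Lemma 4, some $x\in S$ is good for both walks. So $x$ reaches $s(A_a)$ vertices of $A_a$ by paths of length $a$ through $U_1$. It also reaches $s(A_{a+1})$ vertices of $A_{a+1}$ by paths of length $t-a-1$ through $U_2$.

The pair $(A_a,A_{a+1})$ is joined, so some edge connects these two sets of endpoints. The two corresponding paths meet only in $x$. Together with the edge they form a cycle of length $a+(t-a-1)+1=t$. ∎

## 4. Proof of Theorem 2

Put $r=\lceil e^{3/c}\rceil$ and $\varepsilon=\delta/(40r)$. Let $K$ and $\mathcal P$ be given by Lemma 3, and let $n\ge n_0:=K^2/\varepsilon^2$. For every $t\ge c\log n$ we have

$$r^{t/2-1}\ge n^{3/2}/r\ge2n,$$

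as Lemma 5 requires.

Call a part $A$ *large* if $|A|\ge\varepsilon n/K$. A large part satisfies $\varepsilon|A|\ge K$, and hence

$$K\le s(A)\le2\varepsilon|A|. \tag{2}$$

Let $Z$ consist of all vertices of the parts that are not large, together with $8r\,s(A)$ vertices from each large part $A$. This is possible because $16r\varepsilon<1$. We have $|Z|\le\varepsilon n+16r\varepsilon n\le17r\varepsilon n$.

Define $F$ by making two distinct vertices of $V\setminus Z$ adjacent when their parts form a joined pair. The vertices of $Z$ are isolated in $F$.

**Proof of (a).** The edges of $F$ lie in the hull. If a pair $(u,v)$ in the hull is not an edge of $F$, then it lies in a mixed pair of parts, or it meets $Z$, or $u=v$. Therefore

$$w(\mathcal P)-2e(F)\le\varepsilon n^2+34r\varepsilon n^2+n\le\delta n^2 .$$

**Proof of (b).** Replace each vertex of a copy of $C_t$ or $P_t$ in $F$ by its part. This gives a walk through large parts in which each part $A$ is used at most $|A|-8r\,s(A)$ times. For a copy of $C_t$ the walk is closed, and Lemma 5 finishes the proof.

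Now let $t$ be even, and let $B_0,\dots,B_t$ be the walk given by a copy of $P_t$. For $0\le j\le t$, form the multigraph on $\{B_0,\dots,B_j\}$ with edges $B_0B_1,\dots,B_{j-1}B_j$. Loops are allowed and count twice in degrees. Obtain $M_j$ from it by increasing every odd edge multiplicity by one. Then

$$e(M_0)=0,\qquad e(M_{j+1})-e(M_j)\in\{0,2\},\qquad e(M_t)\ge t .$$

So some $M_j$ has exactly $t$ edges. It is connected and all its degrees are even, so it has an Euler tour. This tour is a closed walk of length $t$ that uses each of its parts $A$ exactly $\frac12\deg_{M_j}(A)$ times. We added at most $K$ edges at $A$, so (2) gives

$$\tfrac12\deg_{M_j}(A)\le|A|-8r\,s(A)+K\le|A|-7r\,s(A).$$

Lemma 5 again shows that $H$ contains $C_t$. ∎

## 5. Proof of Theorem 1

Upper-uniformity is used only through the following routine estimate, which allows small or overlapping sets.

**Lemma 6.** *If an $n$-vertex graph $H$ is $(p,\eta)$-upper-uniform and $1/n\le\eta\le1/4$, then*

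$$e(A,B)\le p\big(|A||B|+12\eta n^2\big)\qquad\text{for all }A,B\subseteq V(H).$$

*Proof.* Split $V(H)$ uniformly at random into sets $V_1,V_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Put $X=A\cap V_1$ and $Y=B\cap V_2$. By adding at most $\lceil\eta n\rceil\le2\eta n$ vertices to each, enlarge them to sets $X'\subseteq V_1$ and $Y'\subseteq V_2$ of size at least $\eta n$. Then $|X'||Y'|\le|X||Y|+2\eta n^2$, so

$$e(X,Y)\le(1+\eta)p|X'||Y'|\le p\big(|X||Y|+3\eta n^2\big).$$

Every ordered pair of distinct vertices lies in $V_1\times V_2$ with the same probability $q\ge1/4$. Taking expectations gives $q\,e(A,B)\le p(q|A||B|+3\eta n^2)$. Divide by $q$. ∎

*Proof of Theorem 1.* We may assume $c\le1$. Put $\delta=\beta/10$, take $K$ from Theorem 2, and set $\eta=\delta/(12K^2)$. Let $n$ be sufficiently large.

Regard $H=G'$ as a graph on $V(G)$; it is $(p,\eta)$-upper-uniform. Let $\mathcal P$ and $F$ be given by Theorem 2. Summing Lemma 6 over the at most $K^2$ pairs of parts with $e(A,B)>0$ gives $2e(H)\le p(w(\mathcal P)+\delta n^2)$. By Theorem 2(a),

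$$e(H)\le p\big(e(F)+\delta n^2\big). \tag{3}$$

Write $g=g^\gamma(t,n)$. Since $e(H)\le e(G)$, we have $g+\beta\le1$. Therefore

$$e(H)\ge(g+\beta)(1-\beta/2)\,p\binom n2\ge(g+\beta/2)\,p\binom n2 .$$

Together with (3), and since $n\ge10$, this gives

$$e(F)\ge g\binom n2+\frac{\beta n^2}{8}.$$

If $t$ is odd or $t\ge(n+3)/2$, then $F$ contains $C_t$ by Woodall's theorem.

Otherwise $t$ is even and $e(F)>n(t-1)/2$. For $t\ge\gamma n$ this inequality follows from the definition of $g$, and for $t<\gamma n$ it follows from $\beta n^2/8=\gamma n^2/2$. So $F$ contains $P_t$ by the Erdős–Gallai theorem.

In both cases $G'$ contains $C_t$ by Theorem 2(b). ∎

## 6. Two by-products

This section is not needed for Theorem 1. Write $\mathrm{ex}(G,Q)$ for the largest number of edges in a $Q$-free subgraph of $G$, and put $\mathrm{ex}(n,Q)=\mathrm{ex}(K_n,Q)$.

First, the transference itself requires no knowledge of the extremal numbers.

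**Corollary 7.** *For all $c,\delta\in(0,1]$ there are $\eta,n_0>0$ such that every $(p,\eta)$-upper-uniform graph $G$ on $n\ge n_0$ vertices satisfies*

$$\mathrm{ex}(G,C_t)\le p\big(\mathrm{ex}(n,C_t)+\delta n^2\big)\qquad\text{for all }t\ge c\log n .$$

*For even $t$, the same bound holds with $\mathrm{ex}(n,P_t)$ in place of $\mathrm{ex}(n,C_t)$.*

*Proof.* The derivation of (3) works for every $\delta\in(0,1]$ and every spanning subgraph $H\subseteq G$. If $H$ is $C_t$-free, then by Theorem 2(b) the graph $F$ is $C_t$-free, and also $P_t$-free when $t$ is even. ∎

This gives [8, Corollary 1.5] directly. In [8], the third line of the definition of $g^\gamma$ is also written as $\mathrm{ex}(n,P_t)+1$, which can be smaller than $\lfloor n(t-1)/2\rfloor+1$. Our proof of Theorem 1 works with either value.

Second, there are only exponentially many hulls, so a union bound handles random subgraphs of any graph. Let $\Gamma_p$ be obtained by keeping each edge of $\Gamma$ independently with probability $p$.

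**Corollary 8.** *For all $c,\delta\in(0,1]$ there is $C$ such that, for every $n$-vertex graph $\Gamma$ and every $C/n\le p\le1$, with probability $1-o(1)$ as $n\to\infty$,*

$$\mathrm{ex}(\Gamma_p,C_t)\le p\big(\mathrm{ex}(\Gamma,C_t)+\delta n^2\big)\qquad\text{for all }t\ge c\log n .$$

*Proof.* Take $K$ from Theorem 2, and view hulls as graphs by ignoring loops. At most $K^n2^{K^2}$ graphs $D$ on $V(\Gamma)$ can be hulls of partitions with at most $K$ parts. For each of them, Chernoff's bound shows that

$$e(D\cap\Gamma_p)\le p\,e(D\cap\Gamma)+\delta pn^2/2$$

fails with probability at most $\exp(-\delta^2pn^2/6)$. With $C=6\delta^{-2}(1+\log K)$, it holds for all such $D$ with probability $1-o(1)$.

Let $H\subseteq\Gamma_p$ be $C_t$-free. Theorem 2 gives a hull $D\supseteq H$ and a $C_t$-free graph $F\subseteq D$ with $e(D)-e(F)\le\delta n^2/2$. Hence $e(D\cap\Gamma)\le\mathrm{ex}(\Gamma,C_t)+\delta n^2/2$. Since $e(H)\le e(D\cap\Gamma_p)$, the result follows. ∎

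This contains the robustness theorem [8, Theorem 1.13]. Indeed, if $e(\Gamma)\ge\mathrm{ex}(n,C_t)+\beta\binom n2$ and $\delta=\beta/10$, then with high probability $e(\Gamma_p)$ exceeds the bound in Corollary 8, so $\Gamma_p$ contains $C_t$.
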